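# A short proof of the Robinson–Sikora Poincaré inequality for Grušin-type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson and Sikora determined when the scale-invariant Poincaré inequality holds for Grušin-type operators that degenerate both along and across the set $\{x=0\}$. We give a short, self-contained proof of their theorem. One estimate along random three-segment paths, valid in $L^p$ for $1\le p\le\infty$, does two jobs. For $p=\infty$ it yields the shape of the metric balls, and for $p=2$ it yields the Poincaré inequality. The negative part of the theorem follows from the converse of Hölder's inequality. The same proof settles every exponent $1\le p<\infty$.

## 1. Introduction

### The theorem

Write $z=(x,y)\in\mathbb R^n\times\mathbb R^m$. Let $t^{(\alpha,\alpha')}$ mean $t^\alpha$ for $0\le t\le1$ and $t^{\alpha'}$ for $t\ge1$, with $0^0=1$. Fix $\delta_1,\delta_1'\in[0,1)$ and $\delta_2,\delta_2'\ge0$, and put
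$$a(t)=t^{(\delta_1,\delta_1')},\qquad b(t)=t^{(\delta_2,\delta_2')},\qquad \delta=\max(\delta_1,\delta_1'),\qquad \gamma=\max(\delta_2,\delta_2').$$

Let $(c_{ij})$ be a measurable real symmetric matrix function comparable to $\operatorname{diag}\big(a(|x|)^2I_n,\,b(|x|)^2I_m\big)$. For real $u\in C^1(\mathbb R^{n+m})$, let $|Du|^2=\Gamma(u)=\sum c_{ij}\,\partial_iu\,\partial_ju$. Comparability means that for some constant $M$,
$$M^{-1}|Du|\le a(|x|)\,|\nabla_xu|+b(|x|)\,|\nabla_yu|\le M|Du|. \tag{1}$$
The distance and the balls are
$$d(z,z')=\sup\{\psi(z)-\psi(z'):\psi\in C^1(\mathbb R^{n+m}),\ |D\psi|\le1\},\qquad B(z,R)=\{z':d(z,z')<R\}.$$
Pointwise inequalities involving $D$ may be read throughout as holding everywhere, or throughout as holding almost everywhere. The proof is the same. For $n=1$, put $\Omega_\pm=\{\pm x\ge0\}$.

Let $\Omega$ be $\mathbb R^{n+m}$ or $\Omega_\pm$. We say that **$(P_p)$ holds on $\Omega$** if there are $K>0$ and $\kappa\in(0,1]$ such that
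$$\inf_{k\in\mathbb R}\|u-k\|_{L^p(B(z,\kappa R)\cap\Omega)}\le KR\,\|Du\|_{L^p(B(z,R)\cap\Omega)}$$
for all $z\in\Omega$, $R>0$ and $u\in C^1(\mathbb R^{n+m})$. For $p=2$ the infimum is attained at the mean of $u$, so this is exactly the inequality of [RS], with $\lambda=K^{-2}$.

With $p'$ the conjugate exponent, consider the condition
$$t^{-\delta}\in L^{p'}(0,1),\qquad\text{that is,}\quad \delta<1-1/p\ \text{ or }\ \delta=0. \tag{$*$}$$

**Theorem.** *Let $1\le p<\infty$.*

**I.** *If $n\ge2$, or if $n=1$ and $(*)$ holds, then $(P_p)$ holds on $\mathbb R^{n+m}$.*

**II.** *If $n=1$ and $(*)$ fails, then $(P_p)$ fails on $\mathbb R^{1+m}$.*

**III.** *If $n=1$, then $(P_p)$ holds on $\Omega_+$ and on $\Omega_-$.*

For $p=2$, condition $(*)$ reads $\max(\delta_1,\delta_1')<1/2$. This case is the main theorem of Robinson and Sikora [RS, Theorem 1.1], who state III for $\delta_1\ge1/2$.

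### Previous work

The only earlier proof of the full theorem for $p=2$ that we know is the one in [RS]. It proceeds as follows.

- It obtains a spectral gap on a cube from a Fourier expansion and the compactness of a resolvent.
- It transports this gap by approximate dilations.
- It imports a two-sided formula for $d$ from [RS08, Proposition 5.1] and derives four embedding lemmas from it.
- It treats three classes of balls in turn, and then adapts the argument to half-spaces.
- It proves II with three different constructions of test functions.

The case $\delta=0$ is due to Franchi, Gutiérrez and Wheeden [FGW]. There are general methods of Lanconelli and Morbidelli [LM] for locally Lipschitz vector fields, and of Dziubański and Sikora [DS] for smooth fields generating a finite-dimensional Lie algebra of type (R). The fields $a(|x|)\partial_{x_i}$ are not locally Lipschitz when $\delta_1>0$, so they fall outside these settings.

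In recent work on the pure-power case, He [He] quotes [RS] and [RS08], and proves variants that include the $L^p$ inequality on balls remote from $\{x=0\}$. The exponent $p=1/(1-\delta)$ appears there as the critical one for the reverse Riesz inequality when $n=1$ and $0<\delta<1/2$.

### What is new

The contribution is the proof, which rests on three observations.

1. Every ball, whatever its centre and radius, leads by one affine map to the same weighted inequality on the unit cylinder.
2. That inequality follows by integrating along segments that end away from the "shadow" of the degenerate point. The argument for $n\ge2$ also covers the half-spaces.
3. Its case $p=\infty$ is the required upper bound for $d$, so no separate study of the metric is needed.

We use only calculus, Fubini's theorem, the inequalities of Hölder and Minkowski, and the converse of Hölder's inequality. No result of the cited papers is used. The exponents $p\ne2$, which [RS] does not treat, need no extra argument, although we claim no priority for individual cases.

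Several ingredients are standard. Proving Poincaré inequalities by averaging over paths is an old idea; see [FL, Se, LM]. Estimate (2) below is the usual device for convex sets. Using $\nabla_yu$ only where $|x|$ is bounded below occurs in [RS] and in [MSS, Lemma 3.1]. The Hölder step in case (c) below (for $p=2$) and the affine rescaling of balls away from $\{x=0\}$ both occur in [RS].

Below, $C,c_1,c_2$ are positive constants depending only on $n,m,\delta,\gamma,M,p$. The sets $U\subset\mathbb R^n$ and $V\subset\mathbb R^m$ are the open Euclidean unit balls.

## 2. An inequality on the unit cylinder

**Lemma.** *Let $1\le p\le\infty$, $e\in\overline U$ and $w(\xi)=|\xi-e|/2$. Suppose that one of the following holds:*

- (a) *$n\ge2$ and $X=U$;*
- (b) *$n=1$, $e\le0$ and $X=(e,1)$;*
- (c) *$n=1$, $X=U$ and $(*)$ holds.*

*Then, for all $v\in C^1(\mathbb R^{n+m})$ and with $C$ independent of $e$,*
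$$\inf_{k}\|v-k\|_{L^p(X\times V)}\le C\|g\|_{L^p(X\times V)},\qquad\text{where } g=w^\delta|\nabla_\xi v|+w^\gamma|\nabla_\eta v|.$$

**Proof.** Choose $\xi,\xi',\omega\in X$ and $\eta,\eta'\in V$ independently and uniformly at random. Let $\|\cdot\|$ be the $L^p$ norm on this probability space, and put $N=\|g(\xi,\eta)\|$. We integrate along the path
$$(\xi,\eta)\to(\omega,\eta)\to(\omega,\eta')\to(\xi',\eta').$$
Its three segments lie in $X\times V$ and have length at most $2$.

For $0\le t\le 1$, put $\xi_t=(1-t)\xi+t\omega$ and $\eta_t=(1-t)\eta+t\eta'$. If we fix whichever of $\xi,\omega$ has the smaller coefficient, then $\xi_t$ is uniformly distributed on a subset of $X$ of measure at least $2^{-n}|X|$. The same reasoning applies to $\eta_t$. Hence
$$\|g(\xi_t,\eta)\|\le2^nN,\qquad \|g(\omega,\eta_t)\|\le2^mN. \tag{2}$$

*Discarding bad paths.* In cases (a) and (b), let
$$S_\xi=\{e+\tau(e-\xi):\tau\ge0\}$$
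be the shadow cast by $e$ when lit from $\xi$. In case (c), let $S_\xi=\{e\}$.

For a small $\varepsilon=\varepsilon(n)>0$, the points of $X$ within distance $2\varepsilon$ of $S_\xi$ fill at most a quarter of $X$. Indeed, in case (a) they lie in a tube of volume at most $2(4\varepsilon)^{n-1}$. In cases (b) and (c) we have $|X|\ge1$, and these points lie within $2\varepsilon$ of $e$, because $S_\xi$ is $(-\infty,e]$ or $\{e\}$.

So the event
$$E=\{\operatorname{dist}(\omega,S_\xi\cup S_{\xi'})\ge2\varepsilon\}$$
has probability at least $1/2$ for each fixed $\xi,\xi',\eta,\eta'$. With $\bar v$ the mean of $v$ on $X\times V$, it follows that
$$\|v(\xi,\eta)-\bar v\|\le\|v(\xi,\eta)-v(\xi',\eta')\|\le2\,\big\|\mathbf 1_E\,\big(v(\xi,\eta)-v(\xi',\eta')\big)\big\|.$$
It remains to show that the increment of $v$ along each segment, multiplied by $\mathbf 1_E$, has norm at most $CN$. The third segment is symmetric to the first.

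*The middle segment.* On $E$ we have $w(\omega)\ge\varepsilon$, since $e\in S_\xi$. Thus
$$|v(\omega,\eta)-v(\omega,\eta')|\le2\varepsilon^{-\gamma}\int_0^1g(\omega,\eta_t)\,dt.$$
By Minkowski's inequality and (2), the right side has norm at most $2^{m+1}\varepsilon^{-\gamma}N$.

*The first segment in cases (a) and (b).* On $E$, for $0<t\le1$,
$$w(\xi_t)=\frac t2\,\Big|\,\omega-\Big(e+\frac{1-t}{t}(e-\xi)\Big)\Big|\ge\frac t2\operatorname{dist}(\omega,S_\xi)\ge\varepsilon t.$$
Therefore
$$|v(\xi,\eta)-v(\omega,\eta)|\le2\int_0^1(\varepsilon t)^{-\delta}g(\xi_t,\eta)\,dt.$$
By Minkowski's inequality and (2), the right side has norm at most $2^{n+1}\varepsilon^{-\delta}(1-\delta)^{-1}N$.

*The first segment in case (c).* Here the path may have to cross $e$. Hölder's inequality gives
$$|v(\xi,\eta)-v(\omega,\eta)|\le\int_{-1}^1w(\tau)^{-\delta}g(\tau,\eta)\,d\tau\le\|w^{-\delta}\|_{L^{p'}(U)}\,\|g(\cdot,\eta)\|_{L^p(U)}.$$
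The first factor is at most $4\|t^{-\delta}\|_{L^{p'}(0,1)}$, which is finite by $(*)$. The second factor has norm at most $2N$. ∎

## 3. Proof of I and III

The only facts about $a$ and $b$ needed in this section are their continuity and the bounds
$$\theta^\delta\le\frac{a(\theta\rho)}{a(\rho)}\le1,\qquad \theta^\gamma\le\frac{b(\theta\rho)}{b(\rho)}\le1\qquad(0\le\theta\le1,\ \rho>0). \tag{3}$$
These hold because $a$ and $b$ are nondecreasing, while $a(t)/t^\delta$ and $b(t)/t^\gamma$ are nonincreasing.

### Step 1. Rescaling

Fix $z_0=(x_0,y_0)$. For $s>0$ define
$$\rho=|x_0|+s,\qquad r=r(s)=\frac{s}{a(\rho)},$$
$$T(\xi,\eta)=\big(x_0+s\xi,\ y_0+r\,b(\rho)\,\eta\big),\qquad Q_s=T(U\times V).$$
Replacing $s$ by $\Lambda s$, where $\Lambda\ge1$, multiplies $\rho$ by a factor in $[1,\Lambda]$. So (3) gives
$$\Lambda^{1-\delta}r(s)\le r(\Lambda s)\le\Lambda r(s),\qquad |Q_{\Lambda s}|\le\Lambda^{n+m(1+\gamma)}|Q_s|. \tag{4}$$
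In particular, the continuous function $r$ takes every value in $(0,\infty)$.

Put $e=-x_0/\max(s,|x_0|)\in\overline U$ and $\theta(\xi)=|x_0+s\xi|/\rho$. We claim that
$$w(\xi)=\tfrac12|\xi-e|\le\theta(\xi)\le1\qquad(\xi\in U). \tag{5}$$
The upper bound is clear. For the lower bound let $\mu=|x_0|/s$. If $\mu\le1$, then $\theta(\xi)=|\xi-e|/(1+\mu)\ge w(\xi)$. If $\mu>1$, then
$$\theta(\xi)=\frac{|\xi-\mu e|}{1+\mu}=\Big|\frac{\xi-e}2-\frac{\mu-1}{\mu+1}\cdot\frac{\xi+e}2\Big|\ge\frac{|\xi-e|}2,$$
because $(\xi-e)\cdot(\xi+e)=|\xi|^2-1\le0$. This proves (5).

For $u\in C^1(\mathbb R^{n+m})$ and $v=u\circ T$, the chain rule gives
$$r\,\big(a(|x|)|\nabla_xu|+b(|x|)|\nabla_yu|\big)\circ T=\frac{a(\theta\rho)}{a(\rho)}|\nabla_\xi v|+\frac{b(\theta\rho)}{b(\rho)}|\nabla_\eta v|.$$
By (1), (3) and (5), with $g$ as in the Lemma,
$$M^{-1}g\le r\,|Du|\circ T\le M\big(|\nabla_\xi v|+|\nabla_\eta v|\big)\qquad\text{on }U\times V. \tag{6}$$

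### Step 2. The inequality on $Q_s$

Since $T$ has constant Jacobian, the Lemma and the left half of (6) give
$$\inf_k\|u-k\|_{L^p(Q_s\cap\Omega)}\le Cr\,\|Du\|_{L^p(Q_s\cap\Omega)} \tag{7}$$
in two situations.

- $\Omega=\mathbb R^{n+m}$, and either $n\ge2$ or $(*)$ holds. Use case (a) or (c). **This always includes $p=\infty$**, because $\delta<1$.
- $n=1$, $\Omega=\Omega_+$ and $x_0\ge0$. Here $e=\max(-1,-x_0/s)\le 0$, so $T^{-1}(Q_s\cap\Omega_+)=(e,1)\times V$ up to a null set. Use case (b).

### Step 3. The sets $Q_s$ are comparable to balls

We claim that there are constants $c_1\le c_2$ such that, for all $z_0$ and $s$,
$$B(z_0,c_1r)\subset Q_s\subset B(z_0,c_2r). \tag{8}$$

If $|D\psi|\le1$, then (7) with $p=\infty$ shows that the continuous function $\psi$ oscillates by at most $2Cr$ on the open set $Q_s$. Hence $d(z_0,z)\le2Cr$ for $z\in Q_s$. This gives the second inclusion for any $c_2>2C$.

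For the first inclusion, fix $\chi\in C_c^1(U\times V)$ with $c_1:=\chi(0)>0$ and $|\nabla_\xi\chi|+|\nabla_\eta\chi|\le1/M$. The function $\psi=r\,\chi\circ T^{-1}$ vanishes outside $Q_s$, and $|D\psi|\le1$ by the right half of (6). Hence $d(z_0,z)\ge\psi(z_0)=c_1r$ for $z\notin Q_s$.

### Step 4. Conclusion

Given $z_0\in\Omega$ and $R>0$, choose $s$ with $c_2r(s)=R$, and put $\kappa=c_1/c_2$. By (8),
$$B(z_0,\kappa R)\subset Q_s\subset B(z_0,R).$$
So (7) implies $(P_p)$. This proves I, and III for $\Omega_+$. The reflection $x\mapsto-x$ preserves hypothesis (1) and gives III for $\Omega_-$. ∎

## 4. Proof of II

Let $n=1$, and suppose that $(P_p)$ holds on $\mathbb R^{1+m}$ with constants $K,\kappa$. We deduce $(*)$.

Take $z_0=0$, so that $r=s/a(s)$. Fix $\Lambda\ge1$ with $c_1\Lambda^{1-\delta}\ge c_2/\kappa$. For $R=c_2r/\kappa$, (4) and (8) give $Q_s\subset B(0,\kappa R)$ and $B(0,R)\subset Q_{\Lambda s}$. Hence, for every $s>0$,
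$$\inf_k\|u-k\|_{L^p(Q_s)}\le \frac{Kc_2}{\kappa}\,r\,\|Du\|_{L^p(Q_{\Lambda s})}. \tag{9}$$

Let $h\ge0$ be continuous with compact support in $(0,1/2)$. Choose $s$ so that
$$a(st)/a(s)=t^\delta\qquad\text{for all }t\in\operatorname{supp}h.$$
If $\delta=\delta_1$, then $s=1$ works. If $\delta=\delta_1'$, then every sufficiently large $s$ works. Apply (9) to
$$u(x,y)=\int_0^{x/s}h(t)\,dt.$$

This function equals $0$ on the half of $Q_s$ where $x\le0$, and equals $\int h$ on the quarter where $x\ge s/2$. So the left side of (9) is at least $\frac18|Q_s|^{1/p}\int h$.

By (1) and the choice of $s$, we have $r|Du|\le M|t|^\delta h(t)$, where $t=x/s$. Therefore
$$r\,\|Du\|_{L^p(Q_{\Lambda s})}\le M\,|Q_{\Lambda s}|^{1/p}\,\|t^\delta h\|_{L^p(0,1/2)}.$$
The ratio $|Q_{\Lambda s}|/|Q_s|$ is bounded independently of $s$, by (4). We conclude that
$$\int_0^{1/2}h\le K'\,\|t^\delta h\|_{L^p(0,1/2)},$$
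with $K'$ independent of $h$.

Writing $h=t^{-\delta}f$, this says that $\int t^{-\delta}f\le K'\|f\|_p$ for all nonnegative $f\in C_c(0,1/2)$. By the converse of Hölder's inequality, $t^{-\delta}\in L^{p'}(0,1/2)$, which is equivalent to $(*)$. ∎

The proof of the Theorem is complete.

## 5. Two by-products

**Volume doubling** ([RS08, Corollary 5.2]). Choose $s$ with $c_2r(s)=R$, and $\Lambda$ with $c_1\Lambda^{1-\delta}=2c_2$. By (4) and (8),
$$|B(z_0,2R)|\le|Q_{\Lambda s}|\le C|Q_s|\le C|B(z_0,R)|.$$
Doubling and $(P_2)$ are the two geometric hypotheses from which [RS, Section 4] obtains the parabolic Harnack inequality, on the way to Gaussian heat kernel bounds. We do not revisit that deduction.

**The local inequality** ([RS, Theorem 5.1]). Let $n=1$ and $\delta_1<1/2\le\delta_1'$. Then the inequality in $(P_2)$ holds on $\mathbb R^{1+m}$ for radii $R\le R_0$, with $\kappa=c_1/c_2$ and with $K$ depending on $R_0$.

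To see this, write $\bar t=\max(1,t)$, and suppose that $r\le r_0:=R_0/c_2$. For $(x,y)\in Q_s$ and $t=|x|$,
$$\bar\rho\le\bar t+2s\le\bar t+2r_0\,\bar\rho^{\,\delta}.$$
Hence $\bar\rho\le L\bar t$, where $L=\max\big(2,(4r_0)^{1/(1-\delta)}\big)$. It follows that
$$\frac{a(t)}{a(\rho)}=\Big(\frac t\rho\Big)^{\delta_1}\Big(\frac{\bar t}{\bar\rho}\Big)^{\delta_1'-\delta_1}\ge\frac1L\Big(\frac t\rho\Big)^{\delta_1}.$$
So the left half of (6) holds with $\delta_1$ in place of $\delta$ and $LM$ in place of $M$. Case (c) of the Lemma, with exponent $\delta_1$, now gives (7) for $p=2$, and Step 4 applies unchanged.
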